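\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ntv}{N_{\mathrm{tv}}}
\newcommand{\Niid}{N_{\mathrm{iid}}}

\title{Optimal sample sizes of sequential tests for time-varying data from multiple sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the smallest worst-case expected sample size of an open-ended test when the law of each observation may vary with the past. The null is a general convex set of distributions, the alternative may also vary in time, and the statistician may sample adaptively from $K$ sources. We then find what time variation costs. Every level $\alpha$ test for i.i.d.\ data has a counterpart that is valid under arbitrary variation within the null. At every i.i.d.\ alternative, its expected sample size is larger by a factor of order at most $K(1+\sqrt{d/\log(1/\alpha)})$, where $d$ is the dimension of the alternative model for one source. This factor is sharp for one source at all levels, and for every $K$ at a fixed level. Without a bound on the dimension the cost can be infinite: some convex nulls are rejected without error from two i.i.d.\ observations, yet admit no test of power one under time variation.
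\end{abstract}

\section{Introduction}

Suppose that observations can be drawn, one at a time, from any of $K$ sources. At time $t$ the statistician picks a source $A_t$, possibly at random, and receives an observation $X_t$ in a Polish space $\cX$. We call a list $P=(P_1,\dots,P_K)$ of distributions on $\cX$ a \emph{configuration}. Given a set $\cP$ of configurations, the hypothesis of interest is
\begin{equation}\label{eq:null}
H_0:\quad X_t\sim P^t_{A_t}\ \text{ for all } t, \text{ where } P^t\in\cP \text{ may depend on the past.}
\end{equation}
An open-ended test is a sampling rule together with a stopping time $\tau\ge1$ at which $H_0$ is rejected. It has level $\alpha$ if $\PP(\tau<\infty)\le\alpha$ whenever \eqref{eq:null} holds, and its efficiency is measured by $\E\tau$ under the alternative. When $P^t$ is required to be constant, we speak of the \emph{i.i.d.\ null}.

The study of such tests goes back to Wald \cite{wald} and Robbins \cite{robbins}. Farrell \cite{farrell} showed that, at a fixed level, alternatives close to the null force an iterated logarithm into the sample size. Shin, Ramdas and Rinaldo \cite{srr} attained Farrell's rate nonasymptotically, with a generalized likelihood ratio test for univariate sub-$\psi$ classes. They singled out two open directions: the analysis of sample sizes when the conditional law changes over time, and the treatment of several sources of multivariate data.

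The i.i.d.\ theory has since become very general. Lower bounds on stopping times \cite{arr}, optimal growth rates of evidence \cite{rr} and a criterion for the existence of power-one tests \cite{ramdas} are available for arbitrary nulls. Less is known about \eqref{eq:null}, although it is the hypothesis that supermartingale methods naturally test \cite{howard}. Products of predictable e-variables form a complete class under finitely many conditional constraints \cite{clerico}, but this does not say how many observations are needed. As $\alpha\to0$, time variation within convex hypotheses leaves the error exponent unchanged \cite{bhlp}, and first-order optimal sampling rules are known for various problems with several sources \cite{chernoff,swj}. These limits hide the cost of learning which alternative holds, which can dominate at a fixed level.

The closest results that we know concern other departures from i.i.d.\ sampling. Blanc and Valiant \cite{bv} convert an algorithm that tolerates oblivious contamination with $k$ samples into one that tolerates adaptive contamination with $O(k^4\log^2|\cX|)$ samples; see \cite{chlln} for a separation between those two models. Fawzi et al.\ \cite{fkmo} remove the i.i.d.\ assumption from quantum learning algorithms at a polynomial cost. Like these reductions, ours uses the principle that conditioning on some observations nearly decouples later ones \cite{montanari,rt}.

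Our contributions are as follows.
\begin{enumerate}
\item We characterize the minimax expected sample size for testing \eqref{eq:null}, up to universal constants and at every level (Theorem~\ref{thm:char}). The alternative may be time-varying. If it is not separated from the null, adaptation costs at most an iterated logarithm (Corollary~\ref{cor:lil}).
\item We show that every test of the i.i.d.\ null can be made valid under \eqref{eq:null}, with a bound on the loss that holds alternative by alternative (Theorem~\ref{thm:price}). Matching lower bounds show that, at a fixed level, the worst-case price for $K$ sources of $d$-variate Gaussian data is of exact order $K\sqrt d$ (Theorem~\ref{thm:lower}).
\item We construct a convex null for which the price is infinite (Theorem~\ref{thm:infinite}). Thus convexity does not guarantee that testing by betting can do what i.i.d.\ tests can.
\end{enumerate}

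Section~\ref{sec:setup} describes the model and the divergence that governs it. Section~\ref{sec:char} gives the characterization, Section~\ref{sec:price} the comparison with i.i.d.\ tests, and Section~\ref{sec:disc} a summary and open problems. All proofs are in the appendices.

\section{Time-varying hypotheses and a skewed Hellinger divergence}\label{sec:setup}

Throughout, $\alpha\in(0,1/2]$, and we set
\[
L:=\max\{100,\log(1/\alpha)\},\qquad \lambda:=1/L .
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only, so $L\asymp\log(1/\alpha)$.

\subsection{Nulls, alternatives and tests}

For a probability vector $w$ on $[K]$ and a configuration $P$, let $w\otimes P$ be the law of $(A,X)$ when $A\sim w$ and $X\sim P_A$. The precise meaning of \eqref{eq:null} is the following. There is a filtration $(\mathcal F_t)$, containing the data and the statistician's past coin tosses, and a predictable sequence $P^t\in\cP$, such that $(A_t,X_t)\sim w_t\otimes P^t$ given $\mathcal F_{t-1}$. Here $w_t$ is the statistician's sampling distribution. Thus $P^t$ may depend on $w_t$, but not on the source actually drawn.

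We assume that $\cP$ is convex, and that it is either weakly compact or dominated by one probability measure. Convexity is no restriction for \eqref{eq:null}: since $P^t$ may be chosen at random, a test that is valid for $\cP$ is valid for its convex hull. Weakly compact examples include bounded vectors whose means lie in a closed convex set, and the multivariate sub-$\psi$ classes $\{P:\log\E_Pe^{\langle\theta,X\rangle}\le\psi(\theta)\ \forall\theta\}$ with $\psi$ finite.

Write $z_t=(a_1,x_1,\dots,a_t,x_t)$ for the history. A \emph{policy} is a sequence of measurable maps $w_t(z_{t-1})$. An \emph{environment} $Q$ is a sequence of measurable maps $Q^t(z_{t-1})$ into configurations. An \emph{alternative} is a family $\fQ$ of environments with two properties:
\begin{enumerate}
\item all the distributions $Q^t_a(z_{t-1})$ are dominated by one probability measure $\nu$;
\item the continuation of a member of $\fQ$ after any history is again in $\fQ$.
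\end{enumerate}
A dominated set $\cQ$ of configurations, viewed as constant environments, is an alternative, which we call \emph{i.i.d.} Another example is the family of environments that move arbitrarily inside an unknown member of a collection of dominated sets. Define
\[
\Ntv:=\inf_\tau\sup_{Q\in\fQ}\E_Q\tau ,
\]
where the infimum is over level $\alpha$ tests of \eqref{eq:null}. Define $\Niid$ in the same way, with level $\alpha$ required only under the i.i.d.\ null. Clearly $\Niid\le\Ntv$.

\subsection{The divergence}

For two distributions $R,P$ with densities $r,p$ with respect to a common measure, let
\[
\eta(R,P):=1-\int r^{1-\lambda}p^{\lambda}\in[0,1].
\]
This skewed Hellinger divergence governs the sample size for two simple hypotheses with unequal error probabilities \cite{pjl}. For nearby members of a regular model it is approximately $\KL(R\|P)/L$. The distance of a configuration $R$ from the null, under the sampling distribution $w$, is
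\[
h(w,R):=\inf_{P\in\cP}\eta(w\otimes R,\,w\otimes P)=\inf_{P\in\cP}\sum_{a=1}^Kw(a)\,\eta(R_a,P_a).
\]
For $K=1$ we write $h(R)$.

\section{Optimal tests for time-varying hypotheses}\label{sec:char}

Let $\pi$ be a finitely supported prior on $\fQ$. Draw $Q\sim\pi$, run a policy in the environment $Q$, and let
\[
R^t:=\E_\pi\big[Q^t\mid z_{t-1}\big]
\]
be the predictive configuration. Define $n^*=n^*(\fQ)$ as the least $n$ such that, for every finitely supported prior $\pi$, some policy satisfies
\begin{equation}\label{eq:nstar}
\PP_\pi\Big(\sum_{t=1}^n h(w_t,R^t)\ge6\Big)\ge\frac12 .
\end{equation}
If there is no such $n$, set $n^*=\infty$.

\begin{theorem}\label{thm:char}
For every null $\cP$, alternative $\fQ$ and level $\alpha$ as in Section~\ref{sec:setup},
\[
\Ntv\asymp n^*(\fQ).
\]
\end{theorem}

In words, a test can stop when, and only when, the Bayesian predictions have accumulated a constant distance from the null, whatever the prior. For the lower bound, the null imitates the Bayesian predictor as closely as $\cP$ allows. For the upper bound, the statistician bets at each step on the current prediction, and a minimax argument then removes the prior. The sum in \eqref{eq:nstar} is a version of the Hellinger process \cite{js}, with a projection onto the null at each step. The bets are the power-utility e-variables of \cite{lrr}, in a bounded form.

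\subsection{Well-separated convex alternatives}

If the alternative is convex, there is nothing to learn. We obtain a counterpart of Le Cam's bound for convex hypotheses \cite{lecam} that is valid at all levels.

\begin{corollary}\label{cor:convex}
Let $K=1$, and let $\fQ$ consist of all environments with values in a dominated convex set $\mathcal C$. Then $\Ntv\asymp1/\inf_{R\in\mathcal C}h(R)$. The same order of sample size is needed even if both the null and the alternative are i.i.d.
\end{corollary}

\subsection{Alternatives with no separation}

\begin{corollary}\label{cor:lil}
Let $\fQ_1\subset\fQ_2\subset\cdots$ be alternatives with $n^*(\fQ_i)\le2^i$. There is a single level $\alpha$ test of \eqref{eq:null} such that, for every $i$ and every $Q\in\fQ_i$,
\[
\E_Q\tau\lesssim2^i\Big(1+\frac{\log i}{L}\Big).
\]
\end{corollary}

For example, consider binary data whose conditional means are at most $\mu_0\in(0,1)$ under the null. Under the alternative let them vary arbitrarily above an unknown $\mu>\mu_0$, and let $D$ be the Bernoulli divergence of $\mu$ from $\mu_0$. As $\mu\downarrow\mu_0$, the two corollaries give a sample size of order $(L+\log\log(1/D))/D$. This is the rate of \cite{farrell,srr}, now with time-varying means in a non-additive family.

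\section{The price of time variation}\label{sec:price}

In this section the alternative is an i.i.d.\ family $\cQ$. We compare tests of \eqref{eq:null} with tests that need only be valid under the i.i.d.\ null.

\subsection{Every i.i.d.\ test has a time-varying counterpart}

Let $r(n)$ be the minimax risk of predicting a source from $n$ of its own observations:
\[
r(n):=\max_{a}\ \inf_{\widehat Q}\ \sup_{Q\in\cQ}\ \E_{Q_a}\KL\big(Q_a\,\|\,\widehat Q(X_1,\dots,X_n)\big).
\]
This is nonincreasing in $n$. For real $k\ge1$, put
\[
\Psi(k):=\min\{n\in\mathbb N:\ k^2r(n)\le Ln\}.
\]

\begin{theorem}\label{thm:price}
Let $\tau$ be any test, with any sampling rule, that has level $\alpha$ under the i.i.d.\ null. There is a test $\tau'$ that has level $\alpha$ under \eqref{eq:null} and satisfies
\[
\E_Q\tau'\lesssim K\big\{\E_Q\tau+\Psi(\E_Q\tau)\big\}\qquad\text{for every }Q\in\cQ\text{ with }\E_Q\tau<\infty .
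\]
In particular, if $r(n)\le d/n$ for all $n$, then
\begin{equation}\label{eq:sqrt}
\E_Q\tau'\lesssim K\Big(1+\sqrt{\frac{d}{\log(1/\alpha)}}\,\Big)\,\E_Q\tau\qquad\text{for every }Q\in\cQ .
\end{equation}
\end{theorem}

No condition on the shape or complexity of the null appears, and no additional iterated logarithm is paid. Three standard cases are the following.
\begin{enumerate}
\item If each source is $N(\mu,I_d)$, the predictor $N(\bar X_n,(1+1/n)I_d)$ gives $r(n)\le d/(2n)$. Hence \eqref{eq:sqrt} holds.
\item If $|\cX|=S$, Laplace's rule gives $r(n)\le S/n$, so \eqref{eq:sqrt} holds with $d=S$. The uniform predictor gives $r(n)\le\log S$, and hence also
\begin{equation}\label{eq:alphabet}
\E_Q\tau'\lesssim K\big\{\E_Q\tau+(\E_Q\tau)^2\log(S)/L\big\}.
\end{equation}
\item For $\beta$-H\"older densities on $[0,1]^p$ that are bounded away from zero, $r(n)=O(n^{-2\beta/(2\beta+p)})$ \cite{yb}. Hence $\Psi(k)=O(k^{(4\beta+2p)/(4\beta+p)})$.
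\end{enumerate}

The square root in \eqref{eq:sqrt} has a simple origin. Suppose that $K=1$ and that $\tau$ stops within $k$ observations. Estimating $Q$ to the accuracy at which $\tau$ operates would take about $kd/L$ observations. It is enough, however, that the posterior has \emph{stopped moving}. After $n$ observations, the next $k$ are typically within divergence $k^2d/n^2$ of an i.i.d.\ sample from the current prediction. Once this is small compared with $L$, the prediction must be far from $\cP$, because otherwise $\tau$ would reject too often under an i.i.d.\ null. Theorem~\ref{thm:char} then applies.

\subsection{Matching lower bounds}

\begin{theorem}\label{thm:lower}
Fix any $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(a)] For all $K,d\ge1$ there are a convex null of sub-Gaussian laws on $\mathbb R^d$ and an alternative in which each source is $N(\mu_a,I_d)$, such that
\[
\frac{\Ntv}{\Niid}\gtrsim\frac{Kd}{\sqrt{\min\{K,L\}\,dL}+L}.
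\]
\item[(b)] There is a universal $C$ such that, for all integers $B\ge1$ and $s\ge C\log(2B)$, some problem with $K=1$ and an alphabet of size $S$ has
\[
\log S\asymp sL,\qquad \Niid\lesssim\sqrt B,\qquad \Ntv\gtrsim Bs .
\]
\end{enumerate}
\end{theorem}

For $K=1$, part (a) and the trivial bound $\Ntv\ge\Niid$ give a ratio of order at least $1+\sqrt{d/L}$. So \eqref{eq:sqrt} is sharp for all $d$ and $\alpha$, and time variation is free for every convex null exactly when $\log(1/\alpha)\gtrsim d$. For general $K$ the ratio is at least of order $K\sqrt d/L$, so \eqref{eq:sqrt} is sharp at any fixed level. Part (b) gives $\Ntv\gtrsim\Niid^2\log(S)/L$, so \eqref{eq:alphabet} is sharp for one source.

The null in part (a) says that the mean square of the $Kd$ coordinate means is small. An i.i.d.\ test can check this on a few sources, without estimating anything. Under time variation, the sample size must be as large as that needed to estimate all $Kd$ means.

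\subsection{A convex null that cannot be tested}

The last result shows that some restriction on the problem is needed. It lies outside the domination assumptions of Section~\ref{sec:setup}.

\begin{theorem}\label{thm:infinite}
For $K=1$ there are a Polish space, a convex null $\cP$ and an i.i.d.\ alternative $\cQ$ with the following properties.
\begin{enumerate}
\item[(i)] Some test stops at time $2$ almost surely under every $Q\in\cQ$, and stops with probability zero under every i.i.d.\ $P\in\cP$.
\item[(ii)] Every $Q\in\cQ$ is carried by a set that is null for all $P\in\cP$.
\item[(iii)] Every level $\alpha$ test of \eqref{eq:null} satisfies $\inf_{Q\in\cQ}\PP_Q(\tau<\infty)\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
A test that thresholds a product of predictable e-variables for $\cP$ is valid under \eqref{eq:null}. Theorems~\ref{thm:lower} and~\ref{thm:infinite} therefore limit all such betting tests, even when the data are known to be i.i.d. Test supermartingales were known to be powerless for some nonconvex nulls \cite{rrlk}, where the alternative lies in the convex hull. Here the null is convex and, by (ii), each single alternative is detected by one bet.
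\end{remark}

\section{Discussion}\label{sec:disc}

We have characterized the sample size of open-ended tests for time-varying data from several sources, and compared it with the i.i.d.\ benchmark. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\small
\caption{Order of the expected sample size under time variation, for the worst convex null, when an i.i.d.\ test needs $k$ observations.}\label{tab}
\begin{tabular}{lll}
\toprule
Alternative & Sample size & Sharp for\\
\midrule
Convex, one source & $k$ & every problem\\
Dimension $d$, one source & $k(1+\sqrt{d/L})$ & all $d$ and $\alpha$\\
Dimension $d$, $K$ sources & $Kk(1+\sqrt{d/L})$ & all $K$ and $d$, fixed $\alpha$\\
Alphabet of size $S$, one source & $k+k^2\log(S)/L$ & $\log S\gtrsim L\log (2k)$\\
Unrestricted & $\infty$ & $k=2$\\
\bottomrule
\end{tabular}
\end{table}

Several questions remain. First, our constants are large, and the tests come from a minimax argument. Efficient constructions for specific nulls would be needed in practice. Second, for $K>1$ we have not determined the joint dependence of the price on $K$ and $\alpha$. Third, \eqref{eq:null} constrains each conditional law. Shin, Ramdas and Rinaldo \cite{srr} also consider constraints on running averages, and ask for confidence sequences for them. Our lower bounds apply to these larger nulls, but our upper bounds do not.

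\appendix

\section{Properties of the divergence}

\begin{lemma}\label{lem:moments}
Let $R,P$ have densities $r,p$, and let $\ell=\log(r/p)$, which lies in $(-\infty,\infty]$ $R$-almost surely. Then
\[
\E_R\min\{(\ell-1)_+,\,L-1\}\le3L\,\eta(R,P),\qquad \E_R\,e^{\ell\wedge1}\le1+17L\,\eta(R,P).
\]
\end{lemma}

\begin{proof}
Put $x=p/r$ and $\tilde x=\max\{x,e^{-L}\}$, and let
\[
\rho(x)=1-x^\lambda-\lambda(1-x),\qquad \sigma(x)=x-1-\log x .
\]
Both functions are nonnegative, vanish with their derivatives at $1$, and decrease on $(0,1)$. For $x\ge e^{-L}$ we have $x^\lambda\ge1/e$, so
$\rho''(x)=\lambda(1-\lambda)x^{\lambda-2}\ge\sigma''(x)/(3L)$. Hence $\sigma(\tilde x)\le3L\rho(x)$ for all $x\ge0$. Also
\[
\eta(R,P)=\E_R\,\rho(x)+\lambda(1-\E_Rx),
\]
and both terms are nonnegative. The first claim follows because $\min\{(\ell-1)_+,L-1\}\le\sigma(\tilde x)$.

Comparing second derivatives gives $1/x+x-2\le2e\,\sigma(x)$ for $x\ge1/e$. By monotonicity, $\min\{1/x,e\}+x-2\le2e\,\sigma(\tilde x)$ for all $x\ge0$. Therefore
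\[
\E_Re^{\ell\wedge1}\le1+(1-\E_Rx)+6eL\,\E_R\rho(x)\le1+6eL\,\eta(R,P).\qedhere
\]
\end{proof}

Let $\mathcal S$ be the set of pairs $(w,R)$ with all $R_a\ll\nu$, equipped with the total variation metric. It is separable, and dominated kernels are measurable as maps into it. Put $\gamma=\lambda/(1-\lambda)=1/(L-1)$.

\begin{lemma}\label{lem:bets}
(a) For every $\delta>0$ there is a measurable map $(w,R)\mapsto P\in\cP$ on $\mathcal S$, with countably many values, such that $\eta(w\otimes R,w\otimes P)\le h(w,R)+\delta$.

(b) There are positive functions $f_{w,R}(a,x)$, jointly measurable in $(w,R,a,x)$, such that
\[
\sup_{P\in\cP}\E_{w\otimes P}f_{w,R}\le1,\qquad \E_{w\otimes R}f_{w,R}^{-\gamma}\le1-h(w,R)/2 .
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|\eta(R,P)-\eta(R',P)|\le\|R-R'\|_1^{1-\lambda}$. So the functions $(w,R)\mapsto\eta(w\otimes R,w\otimes P)$ are equicontinuous, and $h$ is continuous. The open sets $\{\eta(w\otimes R,w\otimes P)<h+\delta\}$, $P\in\cP$, cover $\mathcal S$. Take a countable subcover and use the first member that contains $(w,R)$. This proves (a).

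For (b), take $f=1$ where $h=0$. Now fix $(w,R)$ with $h=h(w,R)>0$. For $f$ with values in $[1/M,M]$, let
\[
J(f,P)=(1-\lambda)\,\E_{w\otimes R}f^{-\gamma}+\lambda\,\E_{w\otimes P}f .
\]
Let $r,p$ be densities of $w\otimes R$ and $w\otimes P$. The choice $f=(r/p)^{1-\lambda}$ makes both $rf^{-\gamma}$ and $pf$ equal to $r^{1-\lambda}p^\lambda$. Clipping it to $[1/M,M]$ increases them by at most $rM^{-\gamma}$ and $p/M$, respectively. Hence, for large $M$,
\[
\sup_{P\in\cP}\inf_fJ(f,P)\le1-h+M^{-\gamma}+M^{-1}<1-h/2 .
\]

The function $J$ is convex in $f$ and affine in $P$. By Fan's theorem \cite{fan}, the supremum and infimum can be exchanged if one variable ranges over a compact convex set on which $J$ is suitably semicontinuous. If $\cP$ is dominated, the admissible $f$ form a weakly compact set in $L^2$ of a measure dominating $\cP$ and $R$, and $J$ is weakly lower semicontinuous in $f$. If $\cP$ is weakly compact, restrict to continuous $f$. This does not change $\inf_fJ(f,P)$, and it makes $J$ continuous in $P$. In either case some $f$ satisfies
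\begin{equation}\label{eq:open}
(1-\lambda)u+\lambda b<1-h(w,R)/2,\qquad u=\E_{w\otimes R}f^{-\gamma},\quad b=\sup_{P\in\cP}\E_{w\otimes P}f .
\end{equation}
By the inequality of arithmetic and geometric means,
\[
\E_{w\otimes R}(f/b)^{-\gamma}=(u^{1-\lambda}b^\lambda)^{1/(1-\lambda)}\le1-h/2 ,
\]
so $f/b$ has the required properties. For fixed $f$, both $u$ and $b$ are continuous in $(w,R)$, so \eqref{eq:open} is an open condition. Countably many functions $f$ therefore suffice to cover $\{h>0\}$, and we use the first one that satisfies \eqref{eq:open}.
\end{proof}

\section{Proofs of the upper bounds and of the characterization}

We use two reductions for a given test $\tau$.

\emph{Level.} If $\alpha>e^{-100}$, run $\tau$ 145 times in succession and stop when the last run stops. The new test has level $\alpha^{145}\le e^{-L}$, and its expected sample size is at most $145$ times as large. For time-varying alternatives this refers to the worst case, and uses closure under continuation.

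\emph{Randomization.} Let the test keep sampling source $1$ after it stops, and fix a horizon $k$. Integrating out its coin tosses gives a policy and a function $\phi(z_k)\in[0,1]$ such that $\PP(\tau\le k)=\E\phi$ in every environment.

\subsection{From the criterion to a test}

\begin{proposition}\label{prop:test}
Let $n=n^*(\fQ)<\infty$. For each integer $j\ge1$ there is a procedure $T_j$ that takes $16jn$ observations and rejects with probability at most $e^{-1.9jL}$ under \eqref{eq:null}, and at least $4/7$ under every $Q\in\fQ$. Both bounds hold conditionally on the past if $T_j$ is started at a stopping time.
\end{proposition}

\begin{proof}
\emph{Step 1: strategies.} Call a \emph{strategy} a collection of measurable functions $p_t(z_{t-1},a_t)$ and $m_t(z_t)$, $t\le n$, with values in $[0,1]$. We require that, with $p_0=1$ and $m_0=e^{-L}$, at all histories,
\begin{equation}\label{eq:strategy}
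\sum_{a_t}p_t\le p_{t-1},\qquad m_t\le p_t,\qquad \sum_{a_t}\int m_t\,P_{a_t}(\mathrm dx_t)\le m_{t-1}\quad\forall P\in\cP .
\end{equation}
To run a strategy, first increase the $p_t$ so that the first inequality is an equality. Then draw $A_t$ with probabilities $p_t/p_{t-1}$, and reject at time $n$ with probability $m_n/p_n$. Under \eqref{eq:null}, $m_t/p_t$ is a supermartingale, so the level is $e^{-L}$. The power in the environment $Q$ is
\[
\beta(Q)=\sum_{a_1,\dots,a_n}\int m_n\prod_{t=1}^nQ^t_{a_t}(\mathrm dx_t),
\]
which is linear in $m_n$.

\emph{Step 2: a good strategy for each prior.} Fix a finitely supported $\pi$ and a policy satisfying \eqref{eq:nstar}. On histories of zero likelihood, define $R^t$ by the prior weights. With the functions of Lemma~\ref{lem:bets}(b), put
\[
\Lambda_t=\prod_{s\le t}f_{w_s,R^s}(a_s,x_s),\qquad p_t=\prod_{s\le t}w_s(a_s),\qquad m_t=p_t\min\{1,e^{-L}\Lambda_t\}.
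\]
This is a strategy, by Jensen's inequality. Under $\PP_\pi$, the pair $(A_t,X_t)$ has conditional law $w_t\otimes R^t$. Hence $\Lambda_t^{-\gamma}\exp\{\frac12\sum_{s\le t}h(w_s,R^s)\}$ is a supermartingale, and at time $n$ it is below $4$ with probability at least $3/4$. Together with \eqref{eq:nstar}, this shows that with probability at least $1/4$,
\[
\log\Lambda_n\ge(3-\log4)(L-1)\ge L .
\]
So the $\pi$-average of $\beta(Q)$ is at least $1/4$.

\emph{Step 3: removing the prior.} The set of strategies is convex. By Fatou's lemma, it is also closed under taking the pointwise $\liminf$ of a sequence in every component. Let $\mathcal M$ be the set of last components $m_n$, viewed in $L^2$ of counting measure times $\nu^n$. It is convex and bounded. It is norm closed, as one sees by passing to an almost everywhere convergent subsequence and taking the $\liminf$. Hence $\mathcal M$ is weakly compact.

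Each set $\{m_n\in\mathcal M:\beta(Q)\ge1/4\}$ is convex and, by dominated convergence, closed. By Step 2 and the finite-dimensional minimax theorem, any finitely many of these sets intersect. So they all intersect, and one strategy has power at least $1/4$ at every $Q\in\fQ$.

\emph{Step 4: amplification.} Run this strategy $16j$ times, and reject if at least $2j$ runs reject. The null and the alternative are both preserved by conditioning on the past. So the level is at most
\[
\binom{16j}{2j}e^{-2jL}\le(8e)^{2j}e^{-2jL}\le e^{-1.9jL}.
\]
Under $Q$, the number of rejections stochastically dominates a $\mathrm{Bin}(16j,1/4)$ variable. By Cantelli's inequality it is below $2j$ with probability at most $3j/(3j+4j^2)\le3/7$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

For the upper bound, run $T_1,T_2,\dots$ until one of them rejects. The level is at most $\sum_je^{-1.9jL}\le\alpha$. The expected sample size is at most $\sum_j16jn^*(3/7)^{j-1}=49n^*$.

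For the lower bound, take a level $\alpha$ test with worst-case expected sample size $N<\infty$, and let $k=\lceil290N\rceil$. The two reductions and Markov's inequality give a policy and a function $\phi(z_k)$ such that $\E\phi\le e^{-L}$ in every environment with values in $\cP$, and $\E_Q\phi\ge1/2$ for every $Q\in\fQ$. We claim that, under this policy, every finitely supported prior satisfies
\begin{equation}\label{eq:claim}
\PP_\pi\Big(\sum_{t=1}^kh(w_t,R^t)\ge\frac1{400}\Big)\ge\frac13 .
\end{equation}

By Lemma~\ref{lem:bets}(a), there is a null environment $P^t$ with
\[
\eta_t:=\eta(w_t\otimes R^t,w_t\otimes P^t)\le h(w_t,R^t)+\frac1{400k}.
\]
Let $\ell_t=\log(\mathrm dR^t_{A_t}/\mathrm dP^t_{A_t})(X_t)$ and $F=\{\sum_{t\le k}\eta_t\le1/200\}$. Define the events
\begin{equation}\label{eq:events}
E_2=\Big\{\sum_{t\le k}(\ell_t\wedge1)>L/2\Big\},\qquad E_3=\Big\{\sum_{t\le k}(\ell_t-1)_+>L/8\Big\}.
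\end{equation}
By Lemma~\ref{lem:moments}, $\exp\{\sum_{s\le t}(\ell_s\wedge1-17L\eta_s)\}$ is a $\PP_\pi$-supermartingale. Therefore $\PP_\pi(F\cap E_2)\le e^{-0.4L}$.

The variables $\eta_t$ are predictable. So, by the same lemma, the sum
\[
\sum_{t\le k}\mathbf 1\Big\{\sum_{s\le t}\eta_s\le\frac1{200}\Big\}\min\{(\ell_t-1)_+,L-1\}
\]
has mean at most $3L/200$. It is at least $L/8$ on $F\cap E_3$, so $\PP_\pi(F\cap E_3)\le0.12$.

Outside $E_2\cup E_3$, the likelihood ratio of $\PP_\pi$ to the null environment is $\exp\sum_t\ell_t\le e^{5L/8}$. Consequently
\[
\tfrac12\le\E_\pi\phi\le\PP_\pi(F^c)+e^{-0.4L}+0.12+e^{-3L/8}.
\]
Thus $\PP_\pi(F^c)\ge1/3$. On $F^c$ we have $\sum_th(w_t,R^t)>1/400$, which proves \eqref{eq:claim}.

Now repeat the policy in $10^4$ consecutive blocks. At the start of a block, the posterior is a finitely supported prior on continuations, and these belong to $\fQ$. So each block contributes at least $1/400$ with conditional probability at least $1/3$. With probability at least $1/2$, there are $2400$ or more such blocks, and their contributions add up to at least $6$. Hence $n^*\le10^4k\lesssim N$. \qed

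\subsection{Proof of Corollary~\ref{cor:lil}}

At stage $i=1,2,\dots$, run the procedure $T_{j_i}$ for $\fQ_i$, where $j_i=1+\lceil2\log(i)/L\rceil$. Stop at the first rejection. The level is at most $e^{-1.9L}\sum_ii^{-3.8}\le\alpha$. If $Q\in\fQ_i$, every stage from $i$ onward fails with conditional probability at most $3/7$. So
\[
\E_Q\tau\le\sum_{l\ge1}16j_l2^l(3/7)^{(l-i)_+}\lesssim j_i2^i .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:price}}

We may assume that $\Psi$ is finite. Since $r$ is nonincreasing,
\begin{equation}\label{eq:psi}
\Psi(xk)\le\lceil x^2\rceil\,\Psi(k)\qquad\text{whenever }k\ge1\text{ and }xk\ge1 .
\end{equation}
By the first reduction we may therefore assume that $\tau$ has level $e^{-L}$ under the i.i.d.\ null. For an integer $k$, let
\[
\cQ_k=\{Q\in\cQ:\PP_Q(\tau\le k)\ge1/2\}.
\]
Call the history produced by $k$ steps of the policy of $\tau$ a \emph{transcript}. Write $\PP_R$ for its law under a constant configuration $R$, and let $\phi$ be as in the second reduction.

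\begin{lemma}\label{lem:sep}
Let $\pi$ be a finitely supported prior on $\cQ_k$. Put $R=\int Q\,\mathrm d\pi$ and $\WW=\int\PP_Q\,\mathrm d\pi$. If $\KL(\WW\|\PP_R)\le L/25$, then
\[
\sum_{a=1}^K\eta(R_a,P_a)\ge\frac1{200k}\qquad\text{for every }P\in\cP .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $P$. Let $Y=\log(\mathrm d\WW/\mathrm d\PP_R)$ and $\ell_t=\log(\mathrm dR_{A_t}/\mathrm dP_{A_t})(X_t)$. Put $E_1=\{Y>L/4\}$, and define $E_2,E_3$ by \eqref{eq:events}.

The negative part of $Y$ has $\WW$-mean at most $1$. So $\WW(E_1)\le4(L/25+1)/L\le0.2$. By Lemma~\ref{lem:moments},
\[
\WW(E_2\setminus E_1)\le e^{L/4}\,\PP_R(E_2)\le e^{L/4-L/2+17L/200}\le e^{-L/8}.
\]

For $g\ge0$, conditioning on $Q$ gives $\E_\WW[\mathbf 1\{A_t=a\}g(X_t)]\le\E_{R_a}g$. Summing over $t$ and $a$, and using Lemma~\ref{lem:moments} and Markov's inequality,
\[
\WW(E_3)\le\frac8L\cdot k\cdot3L\sum_a\eta(R_a,P_a)\le0.12 .
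\]

Outside the three events, $\mathrm d\WW/\mathrm d\PP_P=\exp(Y+\sum_t\ell_t)\le e^{7L/8}$. Since $\E_P\phi\le e^{-L}$, we get $\E_\WW\phi\le0.32+2e^{-L/8}<1/2$. This contradicts the definition of $\cQ_k$.
\end{proof}

\begin{lemma}\label{lem:pin}
For every $k$, $n^*(\cQ_k)\lesssim K\{k+\Psi(k)\}$.
\end{lemma}

\begin{proof}
Let $n=\Psi(k)$ and $m=\lceil100Kn/k\rceil+2400K$. Use the following policy. First sample each source $n$ times. Then run $m$ blocks. Each block consists of $k$ \emph{uniform steps}, in which the source is drawn uniformly at random, followed by a fresh transcript. The total length is $Kn+2mk\lesssim K(k+n)$.

Fix a finitely supported prior on $\cQ_k$. For a portion $D$ of the data, define
\[
\Phi(D)=\sum_a\E\,\KL\big(Q_a\,\|\,\E[Q_a\mid D]\big),
\]
which is finite. If $D$ is contained in $D'$, then
\begin{equation}\label{eq:comp}
\Phi(D)-\Phi(D')=\sum_a\E\,\KL\big(\E[Q_a\mid D']\,\|\,\E[Q_a\mid D]\big)\ge0 .
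\end{equation}
Let $\Phi_j$ be the value of $\Phi$ at the end of block $j$, and $\Phi_0$ its value before the first block. The posterior mean minimizes the Bayes risk of prediction, so $\Phi_0\le Kr(n)$.

Consider a uniform step $t$ in block $j$. Let $D_t$ be the data before time $t$, and let $Z$ be the transcript that ends this block. Given $Q$, the transcript is independent of $D_t$ and has law $\PP_Q$. So its conditional law $\WW_t$ given $D_t$ is the posterior mixture of the laws $\PP_Q$. Put $M_t=\KL(\WW_t\|\PP_{R^t})$.

Both laws choose sources by the same policy. Apply the chain rule, and bound the divergence at the chosen source by the sum over all sources. Writing $Z_{<i}$ for the first $i-1$ steps of $Z$, we obtain from \eqref{eq:comp} that
\[
\E M_t\le\sum_{i=1}^k\sum_a\E\,\KL\big(\E[Q_a\mid D_t,Z_{<i}]\,\|\,R^t_a\big)
=\sum_{i=1}^k\big\{\Phi(D_t)-\Phi(D_t,Z_{<i})\big\}\le k(\Phi_{j-1}-\Phi_j).
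\]
These differences telescope. The average of $\E M_t$ over the $mk$ uniform steps is therefore at most
\[
\frac{kKr(n)}m\le\frac{k^2r(n)}{100n}\le\frac L{100}.
\]

By Markov's inequality, the expected fraction of uniform steps with $M_t>L/25$ is at most $1/4$. So, with probability at least $1/2$, half or more of them have $M_t\le L/25$. At each such step, Lemma~\ref{lem:sep} applied to the posterior gives $h(w_t,R^t)\ge1/(200Kk)$. On this event $\sum_th(w_t,R^t)\ge m/(400K)\ge6$, which is \eqref{eq:nstar}.
\end{proof}

It remains to choose $k$ without knowing $Q$. We let the original test choose it. In round $j=1,2,\dots$, run three copies of $\tau$ in rotation, on fresh observations, until one of them stops. Let $\hat k$ be the sample size of that copy. Then run the procedure $T_j$ of Proposition~\ref{prop:test} for $\cQ_{\hat k}$, skipping this step if that set is empty. Let $\tau'$ be the first time at which one of the procedures $T_j$ rejects.

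Under \eqref{eq:null}, the copies of $\tau$ may behave arbitrarily, but they never cause a rejection. So the level is at most $\sum_je^{-1.9jL}\le\alpha$.

Fix $Q\in\cQ$ with $\bar k=\E_Q\tau<\infty$, and let $k_0$ be the least $k$ with $Q\in\cQ_k$. Then $\PP_Q(\tau\ge k_0)\ge1/2$, so $\PP_Q(\hat k\ge k_0)\ge1/8$. The rounds are independent, and each rejects with probability at least $\frac18\cdot\frac47=\frac1{14}$.

By Markov's inequality, $\PP_Q(\hat k>x\bar k)\le x^{-3}$. Hence $\E_Q(\hat k/\bar k)^2\le3$, and \eqref{eq:psi} gives $\E_Q\Psi(\hat k)\le4\Psi(\bar k)$. By Lemma~\ref{lem:pin}, the expected length of round $j$ is $\lesssim jK\{\bar k+\Psi(\bar k)\}$. Multiplying by $(13/14)^{j-1}$ and summing over $j$ proves the general bound. If $r(n)\le d/n$, then $\Psi(k)\le\lceil k\sqrt{d/L}\,\rceil$, which gives \eqref{eq:sqrt}. \qed

\subsection{Proof of Corollary~\ref{cor:convex}}

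Let $h_*=\inf_{R\in\mathcal C}h(R)$. By convexity $R^t\in\mathcal C$, so $n^*\le\lceil6/h_*\rceil$ and $\Ntv\lesssim1/h_*$. Conversely, suppose that a test of the i.i.d.\ null has $\E_Q\tau\le N$ for every constant $Q\in\mathcal C$. After the first reduction, each such $Q$ lies in $\cQ_k$ for $k=\lceil290N\rceil$. Lemma~\ref{lem:sep} with a point prior gives $h(Q)\ge1/(200k)$. Hence $N\gtrsim1/h_*$. \qed

\section{Proofs of the separations}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Let $\epsilon=1/(2\sqrt{Kd})$. Under the alternative, $Q_a=N(\mu_a,I_d)$ with $\mu_a\in\{-2\epsilon,2\epsilon\}^d$. Under the null, each $P_a$ is a mixture of the laws $N(v,I_d)$ over $v\in[-2\epsilon,2\epsilon]^d$, and the means $\mu_a$ of the $P_a$ satisfy
\[
\sum_a\|\mu_a\|^2\le Kd\epsilon^2 .
\]
This null is convex and dominated. By Hoeffding's lemma, each $P_a$ is sub-Gaussian about its mean, with variance proxy $1+4d\epsilon^2\le2$.

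\emph{Time-varying tests.} Take the uniform prior on $\cQ$. The posterior mean of coordinate $i$ of source $a$ is $\hat\mu_{ai}=2\epsilon\tanh(2\epsilon S_{ai})$, where $S_{ai}$ is the sum of the corresponding observations. The vector $\hat\mu$ is a martingale. At time $t$ only $d$ of its coordinates change, the $i$th by at most $4\epsilon^2|X_{t,i}|$. Since $\E X_{t,i}^2\le2$, after $n$ steps we have $\E\|\hat\mu\|^2\le32\epsilon^4dn$.

Let $n=\lfloor K/(128\epsilon^2)\rfloor$. By Doob's inequality, $\|\hat\mu\|^2$ exceeds $Kd\epsilon^2$ by time $n$ with probability at most $1/4$. Until that happens, the predictive configuration $R^t$ belongs to $\cP$. Consider the null environment that plays $R^t$ until then, and a fixed element of $\cP$ afterwards. It can be coupled with $\PP_\pi$ so that the first $n$ steps agree with probability at least $3/4$. Every level $\alpha$ test therefore has $\PP_\pi(\tau\le n)\le\alpha+1/4\le3/4$. It follows that
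\begin{equation}\label{eq:tvlower}
\Ntv\ge\frac{n+1}4\ge\frac K{512\epsilon^2}.
\end{equation}

\emph{An i.i.d.\ test.} In round $j$, put $l=L+j+2$, $u=\min\{K,\lceil8l\rceil\}$ and $D=ud$. Choose $u$ distinct sources uniformly at random, and let $\mu\in\mathbb R^D$ be the vector of their means. Under the alternative, $\|\mu\|^2=4D\epsilon^2$. Under the null, the numbers $\|\mu_a\|^2/(4d\epsilon^2)$ lie in $[0,1]$ and have average at most $1/4$. So $\|\mu\|^2\le2D\epsilon^2$ with probability at least $1-e^{-l}$. This is trivial if $u=K$, and otherwise follows from Hoeffding's inequality for sampling without replacement \cite{hoeffding}.

From the chosen sources, form two independent vectors of sample means, $\mu+\xi$ and $\mu+\xi'$, each based on $m$ observations per source. Reject if their inner product exceeds $3D\epsilon^2$.

The vectors $\xi$ and $\xi'$ are sub-Gaussian with variance proxy $v=2/m$. So $\langle\mu,\xi+\xi'\rangle$ is sub-Gaussian with proxy at most $8vD\epsilon^2$. Moreover, for $|\theta|v\le1/2$,
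\[
\E e^{\theta\langle\xi,\xi'\rangle}\le\E e^{\theta^2v\|\xi\|^2/2}\le(1-\theta^2v^2)^{-D/2}\le e^{D\theta^2v^2}.
\]
Take $m=\lceil C(\sqrt{Dl}+l)/(D\epsilon^2)\rceil$ with $C$ a large universal constant. By Chernoff's bound, each of $|\langle\mu,\xi+\xi'\rangle|$ and $|\langle\xi,\xi'\rangle|$ is then below $D\epsilon^2/2$ with probability at least $1-e^{-l}$.

Thus round $j$ rejects with probability at most $3e^{-l}$ under the i.i.d.\ null, and these bounds sum to less than $\alpha$. Under the alternative it rejects with probability at least $1/2$. Since $D\epsilon^2\le1$, the rounding in $m$ costs only a constant factor. Summing the lengths $2um$ of the rounds against $2^{1-j}$ gives
\[
\Niid\lesssim\frac{\sqrt{\min\{K,L\}\,dL}+L}{d\epsilon^2}.
\]
Comparison with \eqref{eq:tvlower} completes the proof. \qed

\subsection{Proofs of Theorem~\ref{thm:lower}(b) and Theorem~\ref{thm:infinite}}

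Let $q$ be a prime, and equip $\mathbb F_q^{2s}$ with the standard symplectic form $\omega$. A \emph{Lagrangian} is an $s$-dimensional subspace on which $\omega$ vanishes. Let $\cP_{q,s}$ be the convex set of laws on $\mathbb F_q^{2s}$ whose atoms all have mass at most $q^{-s-1}$. The first part of the next lemma is the argument behind the inner-product extractor of Chor and Goldreich \cite{cg}.

\begin{lemma}\label{lem:sympl}
(a) If $Y,Y'$ are independent with a common law in $\cP_{q,s}$, then $\PP(\omega(Y,Y')=0)\le2/q$.

(b) Let $V$ be a uniformly random Lagrangian, and let $Y_1,Y_2,\dots$ be i.i.d.\ uniform on $V$. Suppose that $s\ge4$ and that $Y_1,\dots,Y_t$ span a subspace $U$ of dimension at most $s/2$. Then the conditional law of $Y_{t+1}$ is within total variation distance $q^{-s/2}$ of the uniform law on $U^\perp\setminus U$, which belongs to $\cP_{q,s}$.
\end{lemma}

\begin{proof}
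(a) For $c\ne0$, the matrix with entries $e^{2\pi\mathrm i\,c\,\omega(y,y')/q}$ is $q^s$ times a unitary matrix. Expanding the indicator of $\{\omega=0\}$ in characters bounds the probability by $1/q+q^s\sum_y\PP(Y=y)^2\le2/q$.

(b) The posterior of $V$ is uniform on the Lagrangians that contain $U$. The next vector lies in $U$ with probability $q^{\dim U-s}$, and otherwise it lies in $U^\perp\setminus U$. By Witt's extension theorem, the symplectic maps that fix $U$ pointwise act transitively on $U^\perp\setminus U$. So the vector is conditionally uniform on this set. The set has $q^{2s-\dim U}-q^{\dim U}\ge q^{s+1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Choose a prime $q\in[2/\alpha,4/\alpha]$ and let $\cX=[B]\times\mathbb F_q^{2s}$, so that $\log|\cX|\asymp sL$. Under both hypotheses the label $b\in[B]$ is uniform. Under the null, the conditional law of the vector given each label lies in $\cP_{q,s}$. Under the alternative, it is uniform on a Lagrangian $V_b$. The null is convex.

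For the i.i.d.\ test, wait for the first repeated label. Reject if the two vectors with that label satisfy $\omega=0$, and otherwise never stop. By Lemma~\ref{lem:sympl}(a), the level is at most $\alpha$. Under the alternative the test always rejects, after $O(\sqrt B)$ observations on average.

For the lower bound, let the $V_b$ be independent uniform Lagrangians, and put $n=\lfloor Bs/12\rfloor$. Consider the null environment that uses the uniform law of Lemma~\ref{lem:sympl}(b) for each label seen at most $s/2$ times, and the uniform law on $\mathbb F_q^{2s}$ otherwise. A given label is seen more than $s/2$ times in $n$ steps with probability at most $2^{-s/2}$, by Chernoff's bound. So the first $n$ observations can be coupled with those under $\PP_\pi$, with failure probability at most $(B+n)2^{-s/2}$. This is at most $1/4$ when $s\ge C\log(2B)$. As in \eqref{eq:tvlower}, $\Ntv\ge(n+1)/4\ge Bs/48$.
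\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $q_s$ be the $s$th prime, and let $\cX=\prod_{s\ge4}\mathbb F_{q_s}^{2s}$. For a law $P$ on $\cX$, let $\delta_s(P)$ be the total variation distance from its $s$th marginal to $\cP_{q_s,s}$. Each $\delta_s$ is convex, so
\[
\cP=\{P:\delta_s(P)\to0\text{ as }s\to\infty\}
\]
is convex. Let $\cQ$ consist of the products of uniform laws on Lagrangians $V_4,V_5,\dots$

For (i), stop at time $2$ if $X_1$ and $X_2$ are $\omega$-orthogonal in every coordinate, and otherwise never stop. This event is certain under $\cQ$. Under an i.i.d.\ $P\in\cP$, Lemma~\ref{lem:sympl}(a) bounds its probability by $\inf_s\{2/q_s+2\delta_s(P)\}=0$.

For (ii), the set $\prod_sV_s$ carries $Q$. Its probability under $P\in\cP$ is at most $\inf_s\{1/q_s+\delta_s(P)\}=0$.

For (iii), let $\pi$ be the prior under which the $V_s$ are independent and uniform. At any time $t$, Lemma~\ref{lem:sympl}(b) gives $\delta_s(R^t)\le q_s^{-s/2}$ for all $s\ge\max\{4,2t\}$. Hence every predictive law $R^t$ belongs to $\cP$, and the mixture $\PP_\pi$ itself satisfies \eqref{eq:null}. Every level $\alpha$ test therefore has $\int\PP_Q(\tau<\infty)\,\mathrm d\pi(Q)\le\alpha$.
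\end{proof}

\end{document}
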